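\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{{\mathbb B}}
\newcommand{\hB}{\widehat{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}
\title[The Porous Medium Equation on Conic Manifolds]{A Short Proof of Long Time Existence and Smoothness for the Porous Medium Equation on Conic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roidos and Schrohe proved that strictly positive data for the porous medium equation on a manifold with conical singularities give rise to global solutions of maximal $L^q$-regularity, which are smooth for positive times. We give a short proof that needs no De Giorgi--Nash--Moser estimate. A one-sided bound on the time derivative traps the solution between two solutions of the linear heat equation. Dini's theorem then yields uniform convergence at any finite time, and this suffices to continue the solution.
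\end{abstract}
\maketitle

\section{Introduction}

Let $m>0$. The density $u$ of a gas diffusing through a porous material obeys the porous medium equation (PME)
\begin{equation}\label{pme}
u'(t)-\Delta(u^m(t))=0,\quad t>0,\qquad u(0)=u_0 .
\end{equation}
We study it on a compact manifold $\B$ of dimension $n+1\ge2$ whose boundary may have several components. The interior $\B^\circ$ carries a Riemannian metric which on a collar $[0,1)\times\partial\B$ reads
\begin{equation}\label{g}
g=dx^2+x^2h(x),
\end{equation}
where the metrics $h(x)$ on $\partial\B$ depend smoothly on $x\in[0,1)$. We call $g$ \emph{straight} if $h(x)=h(0)$ for small $x$, but we do not assume this. On the collar the Laplacian is
\begin{equation}\label{lap}
\Delta=\partial_x^2+\Big(\frac nx+b\Big)\partial_x+\frac1{x^2}\Delta_{h(x)},\qquad b=\frac{\partial_x\det h}{2\det h}.
\end{equation}

Solutions are sought in the Mellin--Sobolev spaces $\cH^{s,\gamma}_p(\B)$, recalled in Section 2, enlarged by the space $\cE_0$ of those smooth functions that are locally constant near $\partial\B$. All functions are real-valued. With $\lambda_1$ the largest negative eigenvalue of $\Delta_{h(0)}$, put
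$$
\overline\varepsilon=-\frac{n-1}2+\sqrt{\Big(\frac{n-1}2\Big)^2-\lambda_1}.
$$
Throughout, $\gamma\in\R$ and $1<p,q<\infty$ are fixed subject to
\begin{equation}\label{par}
\frac2q<\nu:=\gamma-\frac{n-3}2<\min\{\overline\varepsilon,2\},\qquad \frac{n+1}p+\frac2q<1 .
\end{equation}
We call $s\in\R$ \emph{admissible} if $s>-1+\frac{n+1}p+\frac2q$. In particular, $0$ is admissible. We write
\begin{gather*}
X_0^s=\cH^{s,\gamma}_p(\B),\qquad X_1^s=\cH^{s+2,\gamma+2}_p(\B)\oplus\cE_0,\qquad X^s_{\frac1q,q}=(X_1^s,X_0^s)_{\frac1q,q},\\
\E^s(t_0,t_1)=W^{1,q}(t_0,t_1;X_0^s)\cap L^q(t_0,t_1;X_1^s).
\end{gather*}
Our purpose is a new proof of the main result of Roidos and Schrohe \cite{RS}, which we state in a slightly stronger form.

\begin{theorem}\label{main}
Assume \eqref{par}. Let $s_0$ be admissible, let $u_0\in X^{s_0}_{\frac1q,q}$ be strictly positive on $\B$, and let $T>0$.

{\rm(a)} Problem \eqref{pme} has exactly one solution $u\in\E^{s_0}(0,T)$.

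{\rm(b)} For every $s\in\R$,
\begin{equation}\label{reg1}
u\in C^\infty((0,T];\cH^{s,\gamma+2}_p(\B)\oplus\cE_0).
\end{equation}
For $0<\delta<\frac12(\nu-\frac2q)$,
\begin{equation}\label{reg2}
\begin{split}
u\in C([0,T];X^{s_0}_{\frac1q,q})&\cap C^\delta([0,T];\cH_p^{s_0+2-\frac2q-2\delta,\gamma+2-\frac2q-2\delta}(\B)\oplus\cE_0)\\
&\cap C^{1+\delta}([0,T];\cH_p^{s_0-\frac2q-2\delta,\gamma-\frac2q-2\delta}(\B)).
\end{split}
\end{equation}

{\rm(c)} We have $\min u_0\le u\le\max u_0$ on $[0,T]\times\B$.
\end{theorem}

\begin{remark}
(a) This contains all of \cite[Theorem 1.1]{RS}. The range of $\delta$ there is contained in ours, and five further spaces are listed. The inclusion of $u$ in
$$
C([0,T];\cH_p^{s_0+2-\frac2q-\varepsilon,\gamma+2-\frac2q-\varepsilon}(\B)+\cE_0),\qquad\varepsilon>0,
$$
follows from \eqref{reg2} with $2\delta\le\varepsilon$. The inclusions in
\begin{gather*}
C^\delta((0,T];\cH_p^{s,\gamma+2-\frac2q-2\delta}(\B)+\cE_0),\qquad C^{1+\delta}((0,T];\cH_p^{s,\gamma-\frac2q-2\delta}(\B)),\\
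C^k((0,T];\cH_p^{s,\gamma-2(k-1)}(\B)),\ k\ge1,\qquad C((0,T];\cH_p^{s,\gamma+2}(\B)\oplus\cE_0)
\end{gather*}
follow from \eqref{reg1}. As usual, H\"older continuity on $(0,T]$ is meant locally. By \eqref{reg1}, time derivatives in fact cause no loss of weight.

(b) The proof in \cite{RS} establishes a comparison principle by duality and a uniform H\"older estimate by means of the De Giorgi classes of \cite{LSU}. It converts the latter into uniform $R$-bounds and non-autonomous maximal regularity estimates, and then continues the solution with a second local existence theorem, due to Amann. Smoothness in space comes from an abstract theorem on Banach scales.

None of these steps occurs below. The time derivative of $w=u^m$ is bounded from one side, so up to bounded errors $w$ is a supersolution of one heat equation with constant diffusivity and a subsolution of another. We show in Theorem \ref{conv} that this forces $w(t)$ to converge uniformly at any finite time. It then suffices to freeze the coefficient of the equation at that one time. From the analysis on cones we import a single result, the maximal regularity of the Laplacian of a straight metric (Theorem \ref{straight}).
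\end{remark}

\subsubsection*{Outline of the paper}
Section 2 contains the facts on function spaces and linear equations. In Section 3 we obtain a smooth solution for short times. The new argument is in Section 4, and Section 5 completes the proof of Theorem \ref{main}.

\subsubsection*{Related work}
The theorem, its setting and the passage to $w=u^m$ are taken from \cite{RS}, which builds on \cite{RS14,RS16}. We know of no other proof; the survey \cite{Sch} follows the same route. Global solutions in weaker classes were constructed by Shao \cite{Shao} and by Roidos and Shao \cite{RSh}.

One-sided bounds for $u'$ go back to Aronson and B\'enilan \cite{AB} and to B\'enilan and Crandall \cite{BC}. The idea of deriving continuity from such bounds is due to Caffarelli and Friedman \cite{CF}, who treated the degenerate equation on Euclidean space. Their paper is the closest antecedent of Section 4 known to us. Barriers that push a maximum away from a conical singularity were used by Jeffres \cite{Je}. Viewing a regular point as a conical one is a device also employed by Roidos \cite{Ro}.

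\section{Preliminary Results}

\subsection{Maximal $L^q$-regularity}
Let $X_1\hookrightarrow X_0$ be densely embedded Banach spaces and $\E(0,T)=W^{1,q}(0,T;X_0)\cap L^q(0,T;X_1)$. Then
\begin{equation}\label{trace}
\E(0,T)\hookrightarrow C([0,T];(X_1,X_0)_{\frac1q,q}),
\end{equation}
and every element of $(X_1,X_0)_{\frac1q,q}$ is the initial value of a function in $\E(0,T)$, see \cite[Section III.4.10]{Am}.

An operator $A\in\cL(X_1,X_0)$ has \emph{maximal $L^q$-regularity} if $\partial_t+A$ is an isomorphism from $\{v\in\E(0,T):v(0)=0\}$ onto $L^q(0,T;X_0)$. Testing with $v(t)=tf$ shows that $A$ is then closed in $X_0$. The property does not depend on $T$, and it implies that $-A$ generates an analytic semigroup \cite[Theorems 2.2 and 2.5]{Do}. Extending right hand sides by zero, one sees that the norm of $(\partial_t+A)^{-1}$ does not grow when $T$ decreases.

We use the theorem of Cl\'ement and Li \cite{CL}, together with the time regularity given by Angenent's parameter trick \cite{An}. For both, see \cite[Theorems 5.1.1 and 5.2.1]{PS}.

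\begin{theorem}\label{abstract}
Let $U\subset(X_1,X_0)_{\frac1q,q}$ be open and $A\in C^\infty(U;\cL(X_1,X_0))$, and suppose that each $A(v)$ has maximal $L^q$-regularity. For $v_0\in U$, the problem
$$v'+A(v)v=0,\qquad v(0)=v_0,$$
has a solution $v\in\E(0,T)$ with values in $U$ for some $T>0$. For any $T>0$ there is at most one such solution, and it belongs to $C^\infty((0,T);X_1)$.
\end{theorem}

\subsection{Mellin--Sobolev spaces}
Let $\Omega_0=\B\setminus\{x\le e^{-2}\}$ and $\Omega_k=\{e^{-k-2}<x<e^{-k}\}$ for $k\ge1$. By means of the coordinate $k+\log x$ we identify each $\Omega_k$, $k\ge1$, with the fixed cylinder $(-2,0)\times\partial\B$. For $s,\eta\in\R$, the space $\cH^{s,\eta}_p(\B)$ consists of the distributions $v$ on $\B^\circ$ for which
\begin{equation}\label{norm}
\|v\|^p_{\cH^{s,\eta}_p(\B)}=\sum_{k\ge0}e^{kp(\eta-\frac{n+1}2)}\|v\|^p_{H^s_p(\Omega_k)}
\end{equation}
is finite. This is equivalent to \cite[Definition 3.1]{RS16} by the localization principle for $H^s_p$, see \cite[Theorem 2.4.7]{Tr}. The Laplacian maps $\cH^{s+2,\eta+2}_p(\B)$ boundedly to $\cH^{s,\eta}_p(\B)$, and it maps $\cE_0$ to $C_c^\infty(\B^\circ)$.

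Fix $\omega\in C_c^\infty([0,1))$ with $\omega=1$ on $[0,e^{-1}]$. If $\eta>\frac{n+1}2$, each $v\in\cH^{s,\eta}_p(\B)+\cE_0$ has a unique decomposition $v=v_0+\omega(x)c$ with $v_0\in\cH^{s,\eta}_p(\B)$ and $c$ locally constant on $\partial\B$. The symbol $\cH^{s,\eta}_p(\B)\oplus\cE_0$ denotes this space with the norm $\|v_0\|+|c|$. It contains $\cE_0$ as a dense subspace. We set
$$
X^s_\theta=\cH^{s+2\theta,\gamma+2\theta}_p(\B)\oplus\cE_0,\qquad 1-\frac\nu2<\theta\le1,
$$
and write $\|\cdot\|_\theta$ for the norm of $X^s_\theta$, also when $\theta=0$. The corresponding weight in \eqref{norm} is $e^{kp(\nu-2+2\theta)}$.

Since $\nu<2$, we have $X_1^s\hookrightarrow X_0^{s+2}$, and $X_0^0$ is the $L^p$-space of a finite measure. Since $\nu>0$ and $n\ge1$, H\"older's inequality gives $X_0^0\hookrightarrow L^1(\B,d\mu_g)$, where $d\mu_g$ is the Riemannian measure.

Finally, $\hB$ is the compact space obtained from $\B$ by collapsing each boundary component to a point, called a \emph{tip}.

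\begin{lemma}\label{interp}
Let $s\in\R$ and $1-\frac\nu2<\theta<1-\frac1q$. Then $X^s_{\frac1q,q}\hookrightarrow X^s_\theta$ and $\E^s(0,T)\hookrightarrow C^{1-\frac1q-\theta}([0,T];X^s_\theta)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{moment}
\|v\|_\theta\le C\|v\|_0^{1-\theta}\|v\|_1^\theta,\qquad v=v_0+\omega c\in X_1^s .
\end{equation}
For $c=0$ this follows from the usual interpolation inequality on each $\Omega_k$ and H\"older's inequality in \eqref{norm}. In general, let $0<\rho\le1$ and $J=\|v\|_0+\rho^2\|v\|_1$. On a cylinder $\Omega_k$, $k\ge1$, with $e^{-k}$ comparable to $\rho$ we have $c=v-v_0$, whence $|c|\le C\rho^{\nu-2}J$. For $c_\rho=\omega(x/\rho)c$, summing geometric series in \eqref{norm} gives
$$
\rho^{2\vartheta}\|c_\rho\|_\vartheta\le C\rho^{2-\nu}|c|\le CJ,\qquad\vartheta\in\{0,\theta,1\}.
$$
Applying the case $c=0$ to $v-c_\rho$, we find $\rho^{2\theta}\|v\|_\theta\le CJ$. Taking for $\rho^2$ a fixed small multiple of $\|v\|_0/\|v\|_1$ proves \eqref{moment}.

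By \cite[Section 3.5]{BL}, \eqref{moment} means that $(X_0^s,X_1^s)_{\theta,1}\hookrightarrow X_\theta^s$, and reiteration yields
$$
\|v\|_\theta\le C\|v\|_0^{1-\kappa}\|v\|^\kappa_{X^s_{1/q,q}},\qquad \kappa=\frac{\theta}{1-1/q}.
$$
This gives the first embedding. For the second, apply the inequality to $v(t)-v(t')$, and use \eqref{trace} and $W^{1,q}(0,T;X_0^s)\hookrightarrow C^{1-1/q}([0,T];X_0^s)$.
\end{proof}

For each admissible $s$ we fix $\theta=\theta(s)$ with
\begin{equation}\label{theta}
1-\frac\nu2<\theta<1-\frac1q,\qquad s+2\theta>1+\frac{n+1}p .
\end{equation}

\begin{lemma}\label{powers}
Let $s$ be admissible, $\theta$ as in \eqref{theta} and $\alpha\in\R$.

{\rm(a)} For $\vartheta\in\{\theta,1\}$, the space $X^s_\vartheta$ is a Banach algebra. It embeds into $C(\hB)$ and, acting by multiplication, into $\cL(X_0^s)$. The map $v\mapsto v^\alpha$ is smooth from the set of its strictly positive elements to itself.

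{\rm(b)} If $v\in\E^s(0,T)$ is strictly positive on $[0,T]\times\B$, then $v^\alpha\in\E^s(0,T)$ and $(v^\alpha)'=\alpha v^{\alpha-1}v'$. If $v\in X^s_{\frac1q,q}$ is strictly positive, then $v^\alpha\in X^s_{\frac1q,q}$.
\end{lemma}

\begin{proof}
(a) Let $\sigma=s+2\vartheta$. The space $H^\sigma_p(\Omega_k)$ is an algebra and embeds into $C^1$. Its elements therefore multiply $H^\sigma_p$ and $H^{-1}_p$, and by interpolation $H^s_p$. For $v=v_0+\omega c\in X^s_\vartheta$, the norms $\|v\|_{H^\sigma_p(\Omega_k)}$ are bounded by $C\|v\|_\vartheta$, and those of $v_0$ tend to zero. The algebra property and both embeddings now follow from \eqref{norm}.

Moser's inequality \cite[Section 5.3.4]{RuSi} states that $\|F(f)\|_{H^\sigma_p}\le C\|f\|_{H^\sigma_p}$ for smooth $F$ with $F(0)=0$. Here $C$ depends on $f$ and $F$ only through bounds for $\|f\|_\infty$ and for finitely many derivatives of $F$. If $v$ is strictly positive, it gives $\|v^\alpha-c^\alpha\|_{H^\sigma_p(\Omega_k)}\le C\|v_0\|_{H^\sigma_p(\Omega_k)}$ for $k\ge1$, and $\|v^\alpha\|_{H^\sigma_p(\Omega_0)}\le C(1+\|v\|_\vartheta)$. Hence
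\begin{equation}\label{tame}
\|v^\alpha\|_\vartheta\le C(1+\|v\|_\vartheta),
\end{equation}
where $C$ depends on $v$ only through positive lower and upper bounds. Smoothness follows from the series $(v+f)^\alpha=\sum_j\binom\alpha jv^{\alpha-j}f^j$, which converges in the algebra for small $f$.

(b) By \eqref{tame}, $v^\alpha\in L^q(0,T;X_1^s)$. Approximate $v$ in $\E^s(0,T)$ by functions in $C^\infty([0,T];X_1^s)$. By Lemma \ref{interp} they also converge in $C([0,T];X_\theta^s)$, so by (a) the chain rule passes to the limit in $L^q(0,T;X_0^s)$. For the last assertion, write $v$ as the initial value of a function in $\E^s(0,1)$. That function stays positive for a short time, and \eqref{trace} applies to its power.
\end{proof}

\subsection{The Laplacian with a variable coefficient}
The following is \cite[Theorem 4.2]{RS16}, see also Theorems 3.11 and 4.1 there, combined with the Dore--Venni theorem \cite{DV}.

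\begin{theorem}\label{straight}
Let $g$ be straight, $s\in\R$ and $0<\nu<\min\{\overline\varepsilon,2\}$. Then $-\Delta:X_1^s\to X_0^s$ has maximal $L^q$-regularity.
\end{theorem}

We pass to general metrics and variable coefficients by the classical method of freezing coefficients; compare \cite[Section 5]{RS14} and \cite[Theorem 6.1]{RS16}.

\begin{proposition}\label{freeze}
Let $a\in C(\hB)$ be strictly positive. Then $-a\Delta:X_1^s\to X_0^s$ has maximal $L^q$-regularity in each of the following cases:
\begin{itemize}
\item[(i)] $s\in\R$ and $a=1$;
\item[(ii)] $s=0$;
\item[(iii)] $s$ is admissible and $a\in X^s_\theta$, with $\theta$ as in \eqref{theta}.
\end{itemize}
\end{proposition}

\begin{proof}
In each case $a$ is a limit of functions in $\cE_0$, both uniformly and in $\cL(X_0^s)$. For $z\in\hB$ choose a straight metric $g_z$ with the same $h(0)$, equal to $g$ near $z$ if $z$ is not a tip. Let $\Delta_z$ be its Laplacian. We claim that for every $\varepsilon>0$ there are a neighborhood $U_z$ of $z$ and a constant $C$ with
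\begin{equation}\label{local}
\|(a\Delta-a(z)\Delta_z)v\|_0\le\varepsilon\|v\|_1+C\|v\|_0,\qquad v\in X_1^s,\ \operatorname{supp}v\subset U_z .
\end{equation}
By approximation it suffices to check this for $a\in\cE_0$.

If $z$ is a tip, $a$ is constant near $z$. By \eqref{lap}, $\Delta-\Delta_z$ annihilates constants, and on $\Omega_k$ it is $e^{2k}$ times a second order operator whose coefficients are $O(e^{-k})$ with all derivatives. So \eqref{local} follows from \eqref{norm}.

If $z$ is not a tip, we work in a chart. For $\varphi\in C_c^\infty$, the commutator of $\varphi$ and $(1+|D|^2)^{s/2}$ has order $s-1$, so that
$$\|\varphi f\|_{H^s_p}\le\|\varphi\|_\infty\|f\|_{H^s_p}+C_\varphi\|f\|_{H^{s-1}_p}.$$
Take $f=\Delta v$ and a uniformly small $\varphi$ equal to $a-a(z)$ near $z$. Interpolating $H^{s+1}_p$ between $H^s_p$ and $H^{s+2}_p$ gives \eqref{local}.

Now let $\tau\le1$ and $v\in\E^s(0,\tau)$ with $v(0)=0$. If $v$ is supported in $U_z$, then Theorem \ref{straight} for $a(z)\Delta_z$ and \eqref{local} with small $\varepsilon=\varepsilon(z)$ yield
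\begin{equation}\label{apriori}
\|v\|_{\E^s(0,\tau)}\le C\|v'-a\Delta v\|_{L^q(0,\tau;X_0^s)}+C\|v\|_{L^q(0,\tau;X_0^s)}
\end{equation}
with $C$ independent of $\tau$. For general $v$, apply this to $\varphi_jv$, where the $\varphi_j\in\cE_0$ form a finite partition of unity subordinate to the $U_z$. The commutators $[\Delta,\varphi_j]$ are of first order and compactly supported in $\B^\circ$. Hence $\|a[\Delta,\varphi_j]v\|_0\le\varepsilon'\|v\|_1+C_{\varepsilon'}\|v\|_0$ for every $\varepsilon'>0$, and \eqref{apriori} holds without restriction on the support. Its last term is at most $C\tau\|v'\|_{L^q(0,\tau;X_0^s)}$ and can be dropped for all small $\tau$.

The resulting estimate is stable under small perturbations of $a\Delta$ in $\cL(X_1^s,X_0^s)$. It holds at every point of the segment joining the pair $(g,a)$ to a pair $(g_z,1)$. By compactness, $\tau$ and $C$ can be chosen uniformly along the segment. The method of continuity and Theorem \ref{straight} finish the proof.
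\end{proof}

By case (i), $\Delta$ generates an analytic semigroup $P_t=e^{t\Delta}$ on each $X_0^s$, with domain $X_1^s$. By uniqueness, these semigroups agree for different $s$. In particular, $\lambda-\Delta:X_1^s\to X_0^s$ is invertible for large $\lambda>0$.

\section{Short Time Existence and Smoothing}

Let $s$ be admissible and $\beta=(m-1)/m$. By Lemma \ref{powers}(b), the substitution $w=u^m$ is a bijection between the strictly positive solutions in $\E^s(0,T)$ of \eqref{pme} and those of
\begin{equation}\label{weq}
w'=mw^\beta\Delta w,\qquad w(0)=w_0,
\end{equation}
where $w_0=u_0^m$. We write $X_1^\infty=\bigcap_\sigma X_1^\sigma$.

\begin{theorem}\label{short}
Let $s$ be admissible and $w_0\in X^s_{\frac1q,q}$ strictly positive. Then \eqref{weq} has a strictly positive solution $w\in\E^s(0,T)$ for some $T>0$. For any $T>0$ there is at most one such solution, and it belongs to $C^\infty((0,T);X_1^\infty)$.
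\end{theorem}

\begin{proof}
Let $U$ be the set of strictly positive elements of $X^s_{\frac1q,q}$ and $A(v)=-mv^\beta\Delta$. By Lemmas \ref{interp} and \ref{powers}, $U$ is open and $A$ is smooth. By Proposition \ref{freeze}(iii), each $A(v)$ has maximal $L^q$-regularity. Theorem \ref{abstract} gives existence, uniqueness and $w\in C^\infty((0,T);X_1^s)$.

Suppose that $w\in C^\infty((0,T);X_1^\sigma)$ for some $\sigma\ge s$. By Lemma \ref{powers}(a),
$$
(\lambda-\Delta)w=\lambda w-(w^{1/m})'\in C^\infty((0,T);X_1^\sigma)\subset C^\infty((0,T);X_0^{\sigma+2}).
$$
For large $\lambda$, the operator $\lambda-\Delta$ is invertible at both levels $\sigma$ and $\sigma+2$. Hence $w\in C^\infty((0,T);X_1^{\sigma+2})$, and we iterate.
\end{proof}

\section{Behavior of the Solutions at a Finite Time}

We begin with a maximum principle, which requires no condition at the tips other than continuity.

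\begin{lemma}[Maximum principle]\label{maxp}
Let $v\in C([t_0,t_1]\times\B)$. Suppose that on $(t_0,t_1]\times\B^\circ$ it is $C^1$ in time, $C^2$ in space and satisfies $v'\le a\Delta v$ for a bounded function $a\ge0$. Then $v\le\max v(t_0)$.
\end{lemma}

\begin{proof}
Let $M$ bound $|b|$ near $\partial\B$, and choose $0\le\psi\in C^\infty(\B^\circ)$ with $\psi=-\log x-Mx$ for small $x$. There, by \eqref{lap},
$$
\Delta\psi=\frac{1-n}{x^2}-\frac{nM+b}x-Mb\le M^2 .
$$
So $a\Delta\psi<C$ everywhere for some $C>0$. The function $v_\varepsilon=v-\varepsilon(\psi+C(t-t_0))$ tends to $-\infty$ at $\partial\B$ and satisfies $v_\varepsilon'<a\Delta v_\varepsilon$. It therefore attains its maximum at $t=t_0$. Let $\varepsilon\to0$.
\end{proof}

For $f\in X_1^\infty$ we have $P_tf\in C([0,\infty);X_1^s)\cap C^1([0,\infty);X_0^s)$ for all $s$. So the lemma applies and gives $\min f\le P_tf\le\max f$. For $t>0$, the operator $P_t$ is bounded from $X_0^0$ to $X_1^0\hookrightarrow C(\hB)$. Every bounded Borel function is a limit in $X_0^0$ of functions in $\cE_0$ with the same bounds. We conclude, using dominated convergence for the second statement:
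\begin{itemize}
\item[(P1)] For $t>0$, $P_t$ maps bounded Borel functions to $C(\hB)$, preserves order and fixes constants.
\item[(P2)] If $f_j\to f$ boundedly and pointwise, then $P_tf_j\to P_tf$ uniformly for each $t>0$.
\end{itemize}

The next lemma compares the semigroup at two times. Its proof is the first step of the usual parametrix construction. The constant may depend on the point, which lets us treat tips and regular points alike.

\begin{lemma}\label{gauss}
For $z\in\hB$ and $\Lambda\ge1$ there is a constant $C$ such that
$$
P_tf(z)\le\Lambda^{\frac{n+1}2}P_{\Lambda t}f(z)+C\sqrt t\,\|f\|_\infty
$$
for all bounded Borel functions $f\ge0$ and $0<t\le1/\Lambda$.
\end{lemma}

\begin{proof}
Let $r$ be the distance from $z$, so that $r=x$ if $z$ is a tip. In polar coordinates around $z$ we have, in either case, $d\mu_g=(1+O(r))r^n\,dr\,dy$, and $\Delta=\partial_r^2+(\frac nr+O(1))\partial_r$ on functions of $r$. Choose a cut-off function $\chi\ge0$ with small support, equal to $1$ near $0$, and put
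$$
G_t=\chi(r)\,t^{-\frac{n+1}2}e^{-r^2/4t},\qquad0<t\le1 .
$$
As $t\to0$, the measures $G_t\,d\mu_g$ converge weakly on $\hB$ to $\kappa\delta_z$ for some $\kappa>0$. The Gaussian is annihilated by $\partial_t-\partial_r^2-\frac nr\partial_r$, so
\begin{equation}\label{error}
\int_\B|(\partial_t-\Delta)G_t|\,d\mu_g\le C\int_0^\infty\frac rt\,t^{-\frac{n+1}2}e^{-r^2/4t}r^n\,dr\le\frac C{\sqrt t}.
\end{equation}
Green's formula $\int G_t\Delta v\,d\mu_g=\int v\Delta G_t\,d\mu_g$ holds for $v\in\cE_0$, since the boundary term on $\{x=\rho\}$ is $O(\rho^n)$. It extends to $v\in X_1^0$ by density, because $G_t$ and $\Delta G_t$ are bounded and $X_0^0\hookrightarrow L^1$. Thus
$$
\frac d{d\tau}\int_\B G_\tau\,P_{t-\tau}f\,d\mu_g=\int_\B(\partial_\tau G_\tau-\Delta G_\tau)\,P_{t-\tau}f\,d\mu_g,\qquad0<\tau<t.
$$
Integrating over $(0,t)$ and using \eqref{error} and (P1), we obtain
$$
\Big|\int_\B G_tf\,d\mu_g-\kappa P_tf(z)\Big|\le C\sqrt t\,\|f\|_\infty .
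$$
Apply this at the times $t$ and $\Lambda t$, and note that $G_t\le\Lambda^{\frac{n+1}2}G_{\Lambda t}$.
\end{proof}

We come to the main step. No continuity of the coefficient $a$ is assumed.

\begin{theorem}[Uniform convergence]\label{conv}
Let $T<\infty$, and let $v\in C^1([t_0,T);X_1^\infty)$ be bounded on $[t_0,T)\times\B$. Suppose that
$$
v'=a\Delta v,\qquad0<a_0\le a\le a_1,\qquad v'\ge-K
$$
for a function $a$ and positive constants $a_0,a_1,K$. Then $v(t)$ converges in $C(\hB)$ as $t\to T$.
\end{theorem}

\begin{proof}
Since $v(t)+Kt$ is nondecreasing, $v(t)$ has a pointwise limit $V$ on $\hB$. By Dini's theorem it suffices to show that $V$ is upper semicontinuous.

The function $\Delta v=v'/a$ is bounded from below. Hence, for some $L\ge K$,
\begin{equation}\label{ineq}
\Delta v\ge-L,\qquad a_0\Delta v-L\le v'\le a_1\Delta v+L .
\end{equation}
For fixed $t$, the first inequality and Lemma \ref{maxp} give $v(t)\le P_\tau v(t)+L\tau$ for $\tau>0$. By (P2), $V\le P_\tau V+L\tau$. Applying the semigroup to this inequality, we see that $P_\tau V+L\tau$ is nondecreasing in $\tau$. These functions are continuous, so the pointwise limit
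$$
V^*=\lim_{\tau\to0}P_\tau V=\inf_{\tau>0}\,(P_\tau V+L\tau)
$$
is upper semicontinuous, and $V\le V^*$. It remains to prove $V\ge V^*$.

We apply Lemma \ref{maxp} to the other two inequalities in \eqref{ineq} on $[T-\tau,t]$ and let $t\to T$. This gives
\begin{equation}\label{sandwich}
P_{a_0\tau}v(T-\tau)-L\tau\le V\le P_{a_1\tau}v(T-\tau)+L\tau .
\end{equation}
The functions $d_\tau=V-v(T-\tau)+L\tau$ are nonnegative and uniformly bounded. Applying $P_{a_1\tau}$ to the upper bound in \eqref{sandwich}, we find that, pointwise as $\tau\to0$,
$$
0\le P_{2a_1\tau}d_\tau\le P_{2a_1\tau}V-P_{a_1\tau}V+2L\tau\longrightarrow V^*-V^*=0 .
$$
By Lemma \ref{gauss} with $\Lambda=2a_1/a_0$, also $P_{a_0\tau}d_\tau\to0$ pointwise. The lower bound in \eqref{sandwich} now yields
$$
V\ge P_{a_0\tau}V-P_{a_0\tau}d_\tau\longrightarrow V^*,
$$
as required.
\end{proof}

\begin{corollary}\label{limit}
Let $s$ be admissible and $T<\infty$. Suppose that $w$ is a strictly positive solution of \eqref{weq} in $\E^s(0,T')$ for every $T'<T$. Then $\min w_0\le w\le\max w_0$, and $w(t)$ converges in $C(\hB)$ as $t\to T$.
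\end{corollary}

\begin{proof}
Put $a=mw^\beta$. The function $w$ is continuous on $[0,T)\times\B$, and it is smooth for $t>0$ in the sense of Theorem \ref{short}. Lemma \ref{maxp}, applied to $\pm w$ on $[0,T']$, gives the bounds. So $a$ lies between two positive constants. Differentiating \eqref{weq}, we get
$$
w''=a\Delta w'+\beta\,\frac{(w')^2}w .
$$
Let $v=w$ if $\beta\ge0$ and $v=-w$ if $\beta<0$. Then $v'=a\Delta v$ and $v''\ge a\Delta v'$. By Lemma \ref{maxp}, $v'\ge\min v'(T/2)$ on $[T/2,T)\times\B$. Now Theorem \ref{conv} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{powers}(b), $w_0=u_0^m$ belongs to $X^{s_0}_{\frac1q,q}$. Let $T_{\max}$ be the supremum of all $T$ for which \eqref{weq} has a strictly positive solution in $\E^{s_0}(0,T)$. By Theorem \ref{short}, $T_{\max}>0$, and these solutions are restrictions of a single function $w\in C^\infty((0,T_{\max});X_1^\infty)$.

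\subsubsection*{Long time existence}
Suppose that $T_{\max}<\infty$. By Corollary \ref{limit}, $a(t)=mw^\beta(t)$ converges uniformly, as $t\to T_{\max}$, to a strictly positive $a_*\in C(\hB)$. Proposition \ref{freeze}(ii) provides a constant $M$ such that
$$
\|v\|_{\E^0(t_1,t_2)}\le M\|v'-a_*\Delta v\|_{L^q(t_1,t_2;X_0^0)}
$$
whenever $0<t_1<t_2<T_{\max}$, $v\in\E^0(t_1,t_2)$ and $v(t_1)=0$. Since $X_0^0$ is an $L^p$-space, we can fix $t_1$ so that
$$
M\|(a(t)-a_*)\Delta\|_{\cL(X_1^0,X_0^0)}\le\tfrac12,\qquad t_1\le t<T_{\max}.
$$
The function $v=w-w(t_1)$ satisfies $v'-a_*\Delta v=(a-a_*)\Delta v+a\Delta w(t_1)$. Hence
$$
\|v\|_{\E^0(t_1,t_2)}\le2M\|a\Delta w(t_1)\|_{L^q(t_1,T_{\max};X_0^0)}<\infty ,
$$
with a bound independent of $t_2$. Therefore $w\in\E^0(t_1,T_{\max})$.

By \eqref{trace} and Corollary \ref{limit}, $w(T_{\max})$ is a strictly positive element of $X^0_{\frac1q,q}$. Theorem \ref{short} with $s=0$ extends $w$ to a strictly positive solution in $\E^0(t_1,T_{\max}+2\varepsilon)$ for some $\varepsilon>0$. By the same theorem, the extension is smooth on $(t_1,T_{\max}+2\varepsilon)$ with values in $X_1^\infty$. Thus $w\in\E^{s_0}(0,T_{\max}+\varepsilon)$, a contradiction. So $T_{\max}=\infty$.

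\subsubsection*{Bounds and uniqueness}
By Lemma \ref{powers}(b), $u=w^{1/m}$ belongs to $\E^{s_0}(0,T)$ for every $T$ and solves \eqref{pme}. Corollary \ref{limit} gives (c).

Let $\widetilde u\in\E^{s_0}(0,T)$ be any solution. It is continuous on $[0,T]\times\B$. On every interval $[0,T']$ on which it is strictly positive, $\widetilde u^m$ solves \eqref{weq}, so $\widetilde u=u\ge\min u_0$ there by Theorem \ref{short}. Consequently $\widetilde u$ never reaches zero, and $\widetilde u=u$ on $[0,T]$. This proves (a).

\subsubsection*{Smoothness in space and time}
Theorem \ref{short} and Lemma \ref{powers}(a) give $u\in C^\infty((0,\infty);X_1^\infty)$, which implies \eqref{reg1}.

The first inclusion in \eqref{reg2} is \eqref{trace}. For $\delta$ as in (b), Lemma \ref{interp} applies with $\theta=1-\frac1q-\delta$ and shows that
$$
u,\ w\in C^\delta([0,T];\cH_p^{s_0+2-\frac2q-2\delta,\gamma+2-\frac2q-2\delta}(\B)\oplus\cE_0).
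$$
For $u$ this is the second inclusion. For $w$ it gives
$$
u'=\Delta w\in C^\delta([0,T];\cH_p^{s_0-\frac2q-2\delta,\gamma-\frac2q-2\delta}(\B)),
$$
which is the third. \hfill$\square$

\end{document}
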